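# Torsion forces bifurcation: higher Maslov classes, heteroclinic orbits and arbitrary compact symmetry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linearization of a family of Hamiltonian heteroclinic orbits, or of critical points of Fredholm functionals, has an index in $KO^1$ of the parameter space. We prove that every index of infinite order forces bifurcation. On a ball of any dimension, and on a torus, every nonzero index does. For an isolated degenerate parameter we also prove the converse in the stable range. For one-parameter problems with symmetry, we prove that nonzero equivariant spectral flow forces bifurcation for every compact Lie group, which removes the "nice group" hypothesis of Smoller and Wasserman. The proofs replace the Conley index by a smooth bundle of cobordisms and use its classical and higher Reidemeister torsion.

## 1. Introduction

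Hu and Portaluri [HP] attach a $\mathbb Z_2$-index to the stable and unstable spaces along a path of heteroclinic orbits, and show that it forces bifurcation. Behind their paper lies the basic question of topological bifurcation theory:

> How much of the homotopy class of the linearization forces bifurcation, whatever the nonlinear terms are?

We study this question for Hamiltonian and variational problems with any number of parameters.

### 1.1 Setting

Let $\Lambda$ be a connected finite CW complex and $A$ a subcomplex, possibly empty. A *$C^k$ family* is a family of $C^k$ maps whose derivatives of order at most $k$ are jointly continuous in the parameter and the variable. We consider two kinds of problem.

**(H) Heteroclinic orbits.** Let $z_\lambda$ be heteroclinic solutions of
$$\dot z=\mathbb J\nabla\mathcal H_\lambda(t,z),\qquad z\in\mathbb R^{2n},$$
depending continuously on $\lambda\in\Lambda$ in the sup norm. Here $\mathbb J$ is the standard symplectic matrix. The first two $z$-derivatives of $\mathcal H$ are assumed bounded and uniformly continuous on $\Lambda\times\mathbb R\times K$ for bounded $K$. As in [HP], the matrices $\mathbb JD^2\mathcal H_\lambda(t,z_\lambda(t))$ converge uniformly in $\lambda$ to hyperbolic limits as $t\to\pm\infty$.

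Let $E^u_\lambda,E^s_\lambda$ be the unstable and stable spaces of the linearized equation at $t=0$. Call $\lambda$ *nondegenerate* if they are transverse. Call $\lambda_*$ a *bifurcation point* if there are $\lambda_i\to\lambda_*$ and solutions $z_i\ne z_{\lambda_i}$ at these parameters with $\|z_i-z_{\lambda_i}\|_{W^{1,2}}\to0$.

**(F) Functionals.** Let $f_\lambda$ be a $C^2$ family of functions near $0$ in a real separable Hilbert space $H$, with $\nabla f_\lambda(0)=0$ and Fredholm Hessians $L_\lambda=D^2f_\lambda(0)$. Call $\lambda$ *nondegenerate* if $L_\lambda$ is invertible. Call $\lambda_*$ a *bifurcation point* if there are $(\lambda_i,u_i)\to(\lambda_*,0)$ with $u_i\neq0$ and $\nabla f_{\lambda_i}(u_i)=0$.

Suppose the problem is nondegenerate on $A$. The stable homotopy class of its linearization is then an element
$$\operatorname{ind}\in KO^1(\Lambda,A)=[\Lambda/A,\;U/O].$$
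It is the Maslov class of $(E^u,E^s)$ in case (H), and the Atiyah–Singer index of $L$ in case (F); see §2.1. Its Pontryagin character has components
$$\mu_j\in H^{4j+1}(\Lambda,A;\mathbb Q),\qquad j\ge0.$$
The class $\mu_0$ is the usual Maslov index or spectral flow, and the others are the *higher Maslov classes*. The index has infinite order exactly when some $\mu_j\neq0$. For a ball, Bott periodicity gives
$$KO^1(D^d,S^{d-1})=\begin{cases}\mathbb Z& d\equiv1 \pmod 4,\\ \mathbb Z_2& d\equiv2,3\pmod 8,\\0&\text{otherwise.}\end{cases}$$

### 1.2 What was known

*Without variational structure,* bifurcation is forced by the image of the linear index under the $J$-homomorphism, which lies in a finite group (Alexander [Al], Pejsachowicz [Pe]). The index of [HP] is the one-parameter case. Skiba, Strzelecki and Waterstraat [SSW] recently extended the index formula of [HP] to compact parameter spaces.

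*With variational structure,* nonzero spectral flow forces bifurcation (Fitzpatrick–Pejsachowicz–Recht [FPR], Pejsachowicz–Waterstraat [PeW]). Alexander and Fitzpatrick [AF] proved the converse for an isolated degenerate point of a one-parameter family.

*With several parameters,* Portaluri and Waterstraat [PoW] use the odd $K$-theory index, but only through its degree-one class, which is spectral flow along loops. Bartsch's fibrewise Conley index [Ba] sees the fibre homotopy type of the negative sphere bundle. Stably, and apart from the rank, this again lies in a finite group. To my knowledge, no class $\mu_j$ with $j\ge1$ was known to force bifurcation.

*With a compact symmetry group $G$,* Smoller and Wasserman [SW] proved that a change of the negative eigenspace, as a representation, forces bifurcation if $G$ is *nice*. This means that $G$-homotopy equivalent representation spheres come from isomorphic representations. Izydorek, Janczewska, Starostka and Waterstraat [IJSW] extended the theorem to the equivariant spectral flow $\operatorname{sf}_G\in RO(G)$, again for nice groups. Already $\mathbb Z_5$ is not nice.

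### 1.3 New results

**Theorem A.** *Consider a problem of type (H) or (F) that is nondegenerate on $A$ and has at least one nondegenerate parameter. It has a bifurcation point in each of the following cases.*

* *(a) The index has infinite order in $KO^1(\Lambda,A)$.*
* *(b) $(\Lambda,A)=(D^d,S^{d-1})$ and the index is nonzero.*
* *(c) $\Lambda$ is a product of spheres, for instance a torus, $A=\emptyset$, and the index is nonzero.*

In (b), the case $d=1$ is known, and the $\mathbb Z_2$ cases need only a fibrewise Conley index. The integer invariants for $d=5,9,13,\dots$ need a different method.

**Theorem B.** *Let any compact Lie group $G$ act orthogonally on $H$. Let $f_\lambda$, $\lambda\in[0,1]$, be a $G$-invariant problem of type (F) with nondegenerate endpoints. If $\operatorname{sf}_G(L)\neq0$ in $RO(G)$, there is a bifurcation point.*

*In particular, when the Morse indices are finite, bifurcation occurs whenever the negative spaces of $L_0$ and $L_1$ are non-isomorphic representations.*

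**Theorem C.** *Let $L_\lambda$, $\lambda\in D^d$, $d\ge2$, be a continuous family of selfadjoint Fredholm operators, invertible for $\lambda\ne0$. Suppose that for small $\lambda\neq0$ the eigenvalue $0$ of $L_0$ splits into at least $d$ positive and at least $d$ negative eigenvalues. Then $0$ is a bifurcation point of every $C^2$ family with Hessians $L_\lambda$, defined for $\lambda$ near $0$, if and only if $\operatorname{ind}L\ne0$.*

**Corollary D.** *In the setting of Theorem A, let $\Lambda$ be a compact oriented smooth $d$-manifold and $A=\partial\Lambda$. If $\mu_j\neq0$, the set of bifurcation points has covering dimension at least $d-4j-1$.*

The method also applies to autonomous systems with no Hamiltonian or gradient structure.

**Corollary E.** *Let $X_\lambda$, $\lambda\in D^d$, be a smooth family of vector fields on $\mathbb R^N$ vanishing at $0$, with $0$ hyperbolic for $\lambda\in S^{d-1}$. Assume one of the following.*

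* *$d\geq2$, and the unstable bundle over $S^{d-1}$ is not stably trivial.*
* *$d=1$, the fields are equivariant under an orthogonal action of a compact Lie group, and the two unstable representations are not isomorphic.*

*Then every neighbourhood of $0$ contains a nonzero complete orbit of some $X_\lambda$.*

Section 8 gives examples where the Conley index detects nothing and Theorems A and B still apply. I do not know whether every nonzero torsion index forces bifurcation on an arbitrary $\Lambda$.

### 1.4 Method and credit

If there is no bifurcation, the Conley index of the trivial solution continues over $\Lambda$. We show that it continues as a *smooth bundle of compact cobordisms*. Such a bundle has torsion invariants that its homotopy type does not determine. Over the nondegenerate parameters, these invariants recover the Pontryagin character of the negative eigenbundle, or the negative representation.

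The cubic construction in §3 adapts the doubling trick of Guillermou and of Abouzaid–Courte–Guillermou–Kragh [ACGK]. Their work on nearby Lagrangians, following Waldhausen, Bökstedt and Kragh, is also the model for using smooth bundles to see past the $J$-homomorphism. Higher torsion is applied to generating functions in [AIS]. The equivariant computation follows de Rham's proof that diffeomorphic rotations are linearly equivalent.

## 2. Results that we quote

### 2.1 The index

Let $\mathcal F$ be the space of bounded selfadjoint Fredholm operators on a real separable Hilbert space that have essential spectrum of both signs. It classifies $KO^1$ [AS], and its invertible elements form a contractible subspace by Kuiper's theorem. The index of $L$ is the class of $L\oplus\operatorname{diag}(1,-1)$, where the second summand acts on $\ell^2\oplus\ell^2$.

Now let $(E^0,E^1)$ be Lagrangian subbundles of a symplectic bundle, transverse over $A$. Add an everywhere transverse pair so that $E^1$ becomes trivial. Identify the ambient bundle with $\Lambda\times T^*\mathbb R^n$ so that $E^1$ is $Z=\{p=0\}$. Then $E^0$ is a map to $U(n)/O(n)\subset U/O$ that sends $A$ into the contractible set of Lagrangians transverse to $Z$. Its class is the Maslov class; see [ACGK, §2].

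We use two standard properties.

**(I1)** Both indices are natural and additive under direct sums. They are invariant under homotopies that are nondegenerate on $A$, and they vanish for everywhere nondegenerate families.

**(I2)** Let $B$ be a family of symmetric matrices, invertible on $A$, with negative eigenbundle $\xi\to A$. Then the index of $B$ and the Maslov class of $(\operatorname{graph}B,Z)$ both equal $\pm\delta[\xi]$, where $\delta:KO(A)\to KO^1(\Lambda,A)$ is the coboundary. This is the Bott equivalence $\Omega(U/O)\simeq\mathbb Z\times BO$.

The equivariant spectral flow is likewise additive, homotopy invariant and zero on invertible paths. It commutes with restriction to subgroups. For finite Morse indices it is the difference of the negative representations at the endpoints [IJSW, §2].

Write $\operatorname{ph}_j(\xi)$ for the degree $4j$ part of $\operatorname{ch}(\xi\otimes\mathbb C)$. The Pontryagin character commutes with $\delta$ and is a rational isomorphism.

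### 2.2 Bundles over spheres

For $m\ge1$, the group $\widetilde{KO}(S^m)$ is either $\mathbb Z$, detected by $\operatorname{ph}$, or $\mathbb Z_2$, detected by the stable spherical fibration [Ad], or zero.

Stable spherical fibrations are classified by an infinite loop space [BV]. They therefore pull back trivially along stably null-homotopic maps.

### 2.3 Higher torsion

Let $\mathcal E\to M$ be a smooth, fibrewise oriented bundle of compact cobordisms over a compact connected manifold, with lower boundary $\partial_0\mathcal E$. Assume that $\pi_1M$ acts unipotently on the rational homology of the fibres of $\mathcal E$ and $\partial_0\mathcal E$.

For $j\geq1$, the higher Franz–Reidemeister torsion is a class $\tau_{2j}(\mathcal E,\partial_0\mathcal E)\in H^{4j}(M;\mathbb R)$, natural under pullback. Suppose the cobordisms carry a fibrewise Morse function with a single critical point, of index $k$ and with negative bundle $\xi$. Then
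$$\tau_{2j}(\mathcal E,\partial_0\mathcal E)=\tfrac12(-1)^{j+k}\zeta(2j+1)\operatorname{ph}_j(\xi).\tag{1}$$
See Igusa [Ig, §§2–4, and the theorem on Morse bundles in §6.2]. We use only that the coefficient is nonzero and depends only on $j$ and $k$.

### 2.4 Equivariant torsion

Let $C$ be a finite cyclic group and $(K,K_0)$ a finite $C$-CW pair. Give the complex cellular chains the Hermitian product in which the cells are orthonormal. If the isotypic summand for a character $\chi$ is acyclic, put
$$T_\chi(K,K_0)=\sum_i(-1)^i\log\big|\det\big(\partial_i:(\ker\partial_i)^\perp\to\operatorname{im}\partial_i\big)\big|,$$
computed in that summand.

This Reidemeister torsion depends only on the relative chain complex, and is additive over triples. It is unchanged by equivariant subdivisions and collapses [Mi, Lü]. By the existence and uniqueness of smooth equivariant triangulations [Il], it is a diffeomorphism invariant of compact smooth $C$-cobordisms.

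For Hermitian complexes $P,Q$ with $P$ acyclic, filtering $Q$ by degree gives the product formula $T(P\otimes Q)=e(Q)\,T(P)$, where $e$ is the Euler characteristic.

**Franz's lemma** ([Fr]; see [Mi, §12]). *Let $n_g$ be integers indexed by the generators of $C$, with $n_g=n_{g^{-1}}$ and $\sum n_g=0$. If $\sum_g n_g\log|\chi(g)-1|=0$ for every character $\chi\neq1$, then all $n_g$ vanish.*

## 3. A smooth bundle from the absence of bifurcation

**Lemma 1.** *Let $M$ be a compact smooth manifold, possibly with boundary. Let $\varphi_\lambda$, $\lambda\in M$, be a problem of type (F) on $\mathbb R^N$ without bifurcation points. Suppose it is nondegenerate on a compact set $M'$, with negative bundle $\xi\to M'$.*

*Then there are a fibrewise oriented smooth bundle of compact cobordisms $\mathcal E\to M$ and a smooth function $F:\mathcal E\to[-b,0]$ with these properties.*

1. *The two boundaries are the fibrewise regular levels $F=-b$ and $F=0$. The lower one is $\partial_0\mathcal E\cong M\times S^N$.*
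2. *For $\lambda\in M'$, the function $F_\lambda$ has exactly one critical point. It is nondegenerate, and the negative bundle is isomorphic to $\xi$.*

*If $\varphi$ is invariant under a finite subgroup of $O(N)$, everything can be chosen equivariantly.*

*Proof.* Normalize $\varphi_\lambda(0)=0$. By compactness there is $r>0$ such that $\nabla\varphi_\lambda(x)\neq0$ for all $\lambda$ and all $0<|x|\le3r$. Choose $c>0$ with $|\nabla\varphi_\lambda|\ge2c$ on $r\le|x|\le2r$.

Regard $\mathbb R^N$ as a subset of $S^N$. Take a smooth radial function $\beta:S^N\to[-1,1]$ equal to $1$ for $|x|\le r$ and to $-1$ for $|x|\ge2r$. Fix $\varepsilon\in(0,1)$ with
$$\varepsilon^3\max|\nabla\beta|<c.$$

Approximate $\varphi_\lambda$ in $C^2$, uniformly in $\lambda$, by $\psi_\lambda$ smooth in all variables. Average over the group if there is one, and subtract the 1-jet at $x=0$. If the approximation is close enough, then:

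* (α) $|\nabla\psi_\lambda|\ge c$ on $r\le|x|\le2r$.
* (β) Every critical point of $\psi_\lambda$ in $|x|\le r$ is so close to $0$ that $|\psi_\lambda|<\varepsilon^3/3$ there.
* (γ) For $\lambda\in M'$, the only critical point in $|x|\le r$ is $0$. It is nondegenerate, with negative bundle isomorphic to $\xi$.

To see (γ), note that on a fixed small ball $D^2\psi_\lambda(x)$ is uniformly close to the invertible matrix $D^2\varphi_\lambda(0)$. Hence $\nabla\psi_\lambda$ is injective on that ball. Outside it, $|\nabla\varphi_\lambda|$ is bounded below.

Cut off $\psi_\lambda$ radially outside $|x|\le2r$, so that it is defined on $S^N$. On $S^N\times\mathbb R$ put
$$F_\lambda(x,t)=\tfrac13t^3-\varepsilon^2\beta(x)\,t+\psi_\lambda(x).$$
A critical point satisfies
$$t^2=\varepsilon^2\beta(x),\qquad\nabla\psi_\lambda(x)=\varepsilon^2t\,\nabla\beta(x).$$
The first equation gives $|x|<2r$ and $|t|\le\varepsilon$. The second, with (α), then gives $|x|<r$.

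So the critical points are the points $(x,\pm\varepsilon)$ with $|x|<r$ and $\nabla\psi_\lambda(x)=0$. Their values are $\psi_\lambda(x)\mp\frac23\varepsilon^3$. By (β), those with $t=\varepsilon$ have negative value and those with $t=-\varepsilon$ have positive value. In particular, $0$ is a regular value of every $F_\lambda$.

Choose $b>0$ with $F>-b$ on $\{t\ge-1\}$. Since $\partial_tF>0$ for $t\le-1$, the level $F=-b$ is fibrewise regular and is a graph over $M\times S^N$.

The set $\mathcal E=\{-b\le F\le0\}$ is compact, so it is a smooth bundle over $M$ by Ehresmann's theorem. Its fibres inherit an orientation from $S^N\times\mathbb R$. For $\lambda\in M'$, the only critical point in $\mathcal E_\lambda$ is $(0,\varepsilon)$, with Hessian $D^2\psi_\lambda(0)\oplus(2\varepsilon)$. ∎

## 4. The finite-dimensional theorem

**Proposition 2.** *Let $(X,Y)$ be a finite CW pair. Let $\varphi$ be a problem of type (F) on $\mathbb R^N$ over $X$ without bifurcation points. Suppose it is nondegenerate on $Y$, with negative bundle $\xi\to Y$.*

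1. *Each class $\operatorname{ph}_j(\xi)\in H^{4j}(Y;\mathbb R)$, $j\geq 0$, extends to $X$.*
2. *The stable spherical fibration of $\xi$ extends to $X$.*
3. *If $(X,Y)=([0,1],\{0,1\})$ and $\varphi$ is invariant under an orthogonal action of a finite cyclic group $C$, then $\xi_0\cong\xi_1$ as representations.*

*Proof.* We may assume that $X$ is connected and $Y\neq\emptyset$. Embed $X$ in Euclidean space as a retract of a compact connected smooth neighbourhood $M$, and pull $\varphi$ back to $M$. Choose a compact smooth neighbourhood $M'$ of $Y$ on which the pulled-back family is nondegenerate. It suffices to prove parts 1 and 2 for $(M,M')$. Let $\mathcal E$ be the bundle of Lemma 1.

**Part 2.** For $\lambda\in M'$, Morse theory gives $\mathcal E_\lambda/\partial_0\mathcal E_\lambda\simeq S^k$ with $k=\dim\xi_\lambda$. Since $M$ is connected, $k$ is constant on $M'$. This proves part 1 for $j=0$.

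The fibrewise quotient is therefore a spherical fibration over $M$. Over $M'$, the descending discs of a fibrewise gradient of $F$ map the fibrewise one-point compactification of $\xi$ into it. This map is a homotopy equivalence on each fibre, and hence a fibre homotopy equivalence. This proves part 2.

**Part 1 for $j\geq1$.** The relative homology of a fibre is a single copy of $\mathbb Z$, on which $\pi_1M$ acts by signs. Pass to a connected cover $\pi:\widetilde M\to M$ of degree at most two on which this action is trivial. Since $\partial_0\mathcal E$ is a trivial bundle, the homology sequence of the pair shows that $\pi^*\mathcal E$ is unipotent.

Thus $\tau_{2j}(\pi^*\mathcal E,\pi^*\partial_0\mathcal E)$ is defined on all of $\widetilde M$. By naturality and (1), its restriction to $\pi^{-1}M'$ is a fixed nonzero multiple of $\pi^*\operatorname{ph}_j(\xi)$. Averaging over deck transformations and dividing by that multiple gives a class on $M$ that restricts to $\operatorname{ph}_j(\xi)$.

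**Part 3.** We use induction on $|C|$. By part 1 the dimensions of $\xi_0$ and $\xi_1$ agree, which settles the trivial group. Put $V_i=\xi_i\otimes\mathbb C$.

Let $K\subset C$ be a nontrivial subgroup. The gradient at a $K$-fixed point is $K$-fixed. So the restriction of $\varphi$ to $(\mathbb R^N)^K$ is a $C/K$-invariant problem without bifurcation, and by induction $\xi_0^K\cong\xi_1^K$. Hence every non-faithful character has the same multiplicity in $V_0$ and $V_1$.

Apply Lemma 1 to $\varphi_\lambda(x)+\varphi_\lambda(y)$, whose negative spaces at the endpoints are $V_0$ and $V_1$. An invariant connection gives an equivariant diffeomorphism
$$(\mathcal E_0,\partial_0\mathcal E_0)\cong(\mathcal E_1,\partial_0\mathcal E_1).$$

For a complex representation $V$, the group $C$ acts trivially on the homology of the disc-sphere pair $(D(V),S(V))$. So $T_\chi(V):=T_\chi(D(V),S(V))$ is defined for every $\chi\neq1$.

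By equivariant Morse theory [Wa], $\mathcal E_i$ is a collar of its lower boundary with one handle $D(V_i)\times D(V_i')$ attached. The handle collapses equivariantly onto the union of its core and its attaching region. Therefore $T_\chi(\mathcal E_i,\partial_0\mathcal E_i)=T_\chi(V_i)$, and
$$T_\chi(V_0)=T_\chi(V_1)\qquad\text{for all }\chi\ne1.\tag{2}$$

The function $T_\chi$ is additive on complex representations. Indeed, let $P,Q$ be the relative chain complexes for $V,V'$. The $\chi$-summand of $P\otimes Q$ is the orthogonal sum of the complexes $P^\eta\otimes Q^{\chi\eta^{-1}}$. Each factor is acyclic unless its character is trivial, in which case it has Euler characteristic $1$. By the product formula, only $\eta=\chi$ and $\eta=1$ contribute, and they give $T_\chi(V)+T_\chi(V')$.

A faithful character corresponds to the generator $g$ on which it takes the value $e^{2\pi i/|C|}$. Divide its unit disc into $|C|$ equal sectors. Relative to the boundary circle, the cells are the fixed centre, one free orbit of radii $\rho$, and one free orbit of sectors $\sigma$, with $\partial\sigma=(g-1)\rho$. The torsion of this character is therefore $\log|\chi(g)-1|$.

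Let $n_g$ be the multiplicity of this character in $V_0$ minus its multiplicity in $V_1$. The non-faithful characters cancel in (2), which leaves
$$\sum_gn_g\log|\chi(g)-1|=0\qquad(\chi\ne1).$$
We have $n_g=n_{g^{-1}}$ because the $V_i$ are complexifications, and $\sum n_g=0$ because their dimensions agree. Franz's lemma gives $V_0\cong V_1$, and hence $\xi_0\cong\xi_1$. ∎

## 5. Reduction to finite dimensions

We first replace (H) by a third kind of problem.

**(L) Lagrangian intersections.** Let $W^0_\lambda,W^1_\lambda$ be $C^1$ families of Lagrangian germs through $0\in\mathbb R^{2n}$, each written as a graph over its tangent space at $0$. Nondegeneracy means transversality at $0$. Bifurcation means that nonzero intersection points accumulate at $(\lambda_*,0)$. The index is the Maslov class of the two tangent spaces.

**Lemma 3.** *Every problem of type (H) has the same bifurcation points, nondegenerate parameters and index as a problem of type (L).*

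*Proof.* The maps
$$u\longmapsto\dot u-\mathbb J\big(\nabla\mathcal H_\lambda(t,z_\lambda+u)-\nabla\mathcal H_\lambda(t,z_\lambda)\big)$$
form a $C^1$ family from $W^{1,2}([0,\infty))$ to $L^2([0,\infty))$. By hyperbolicity, the derivative at $0$ is onto, and evaluation at $t=0$ identifies its kernel with the $n$-dimensional space $E^s_\lambda$ [AM]. By the implicit function theorem, the values $u(0)$ of the small zeros form a $C^1$ family of germs $W^s_\lambda$ tangent to $E^s_\lambda$.

Tangent vectors to $W^s_\lambda$ are initial values of $W^{1,2}$ solutions of a linear Hamiltonian equation. The symplectic product of two such solutions is constant and tends to $0$. So $W^s_\lambda$ is Lagrangian.

Define $W^u_\lambda$ in the same way on $(-\infty,0]$. Small points of $W^u_\lambda\cap W^s_\lambda$ correspond exactly to small $W^{1,2}(\mathbb R)$ solutions $u$, with uniformly comparable norms. ∎

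From now on, a *problem* is of type (F) or (L). Problems can be pulled back along continuous maps, and problems of the same type have direct sums. Both operations preserve the absence of bifurcation.

The next lemma is a parametrized form of the reduction in [FPR] and of the Giroux–Latour theorem on generating functions.

**Lemma 4.** *Let $P$ be a problem over a finite complex $X$, nondegenerate on a subcomplex $Y$. Suppose its index vanishes in the absolute group $KO^1(X)$. Then there is a problem $\varphi$ of type (F) on some $\mathbb R^N$, with the same bifurcation points and nondegenerate parameters, whose negative bundle $\xi\to Y$ satisfies*
$$\operatorname{ind}P=\pm\delta[\xi]\in KO^1(X,Y).$$

*Proof for (F).* After adding a fixed nondegenerate quadratic form, there is a homotopy $L^s$ in $\mathcal F$ from a constant selfadjoint involution $L^0=\Theta$ to $L^1=L$. Write $\equiv$ for equality modulo compact operators.

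Choose $a\in(0,1]$ such that no $L^s_\lambda$ has essential spectrum in $(-a,a)$. Put
$$R^s=\max(|L^s|,a)^{-1/2},\qquad S^s=R^sL^sR^s.$$
Then $\|S^s\|\le1$, $(S^s)^2\equiv I$, $R^0=I$ and $S^0=\Theta$.

Let $S,S'$ be two of these operators with $\|S'-S\|\le1$. Then $U=I+\frac12(S'-S)S$ is invertible and $US\equiv S'U$. Taking adjoints shows that $U^*U$ commutes with $S$ modulo compact operators. So the orthogonal operator $O=U(U^*U)^{-1/2}$ satisfies $OS\equiv S'O$. It equals $I$ when $S'=S$.

Multiplying such operators along a fine partition of $[0,1]$ gives a continuous orthogonal family $O^s_\lambda$ with $O^0=I$ and $O^s\Theta\equiv S^sO^s$. Replace $f_\lambda$ by $f_\lambda\circ R^1_\lambda O^1_\lambda$. This does not change the index, because $R^sO^s$ joins the change of variables to the identity. Now $L_\lambda=\Theta+K_\lambda$ with $K_\lambda$ compact.

By compactness of $X$, there is a finite-dimensional $\Theta$-invariant subspace $H_0$ such that the projection $\Pi$ onto $H_0^\perp$ satisfies $\|\Pi K_\lambda\Pi\|\le\frac12$ for all $\lambda$. Then $D_\lambda=\Pi L_\lambda\Pi$ is invertible on $H_0^\perp$.

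For small $x\in H_0$, solve $\Pi\nabla f_\lambda(x+y)=0$ by $y=h_\lambda(x)\in H_0^\perp$, and put $\varphi_\lambda(x)=f_\lambda(x+h_\lambda(x))$. Its gradient is $(I-\Pi)\nabla f_\lambda(x+h_\lambda(x))$. So $\varphi$ is a $C^2$ family with the same bifurcation points as $f$.

Its Hessian $B_\lambda$ is the Schur complement of $D_\lambda$. A block unipotent change of variables, homotopic to the identity, takes $L$ to $B\oplus D$. Now apply (I1) and (I2).

*Proof for (L).* Stabilize as in §2.1, so that the germs lie in $T^*\mathbb R^n$ and $T_0W^1_\lambda=Z$. Then $W^1_\lambda$ is the graph of $dh_\lambda$ for a $C^2$ family $h$. The map $(q,p)\mapsto(q,p-dh_\lambda(q))$ straightens it to $Z$ and has derivative $I$ at $0$. Let $W_\lambda$ be the image of $W^0_\lambda$, and put $E_\lambda=T_0W_\lambda$.

After further stabilization, $E:X\to U(n)/O(n)$ is null-homotopic. By homotopy lifting, $E_\lambda=\Phi_\lambda Z$ for a map $\Phi:X\to Sp(2n,\mathbb R)$ homotopic to the constant $I$.

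The family $\Phi$ is a finite product of continuous families of shears
$$(q,p)\mapsto(q,p+Sq)\quad\text{or}\quad(q,p)\mapsto(q+Sp,p),\qquad S=S^T.$$
To see this, recall that shears generate the group. By Sard's theorem, the multiplication map for some word in shears is a submersion at some point. Appending the inverse of that product gives a continuous factorization near $I$. Finally, subdividing the homotopy writes $\Phi$ as a product of families close to $I$.

Say that a $C^2$ family $\psi_\lambda(q,v)$, critical at $0$, *generates* a family of germs if two conditions hold: $\partial_v\psi_\lambda$ is a submersion at $0$, and $(q,v)\mapsto(q,\partial_q\psi_\lambda)$ maps the germ of $\{\partial_v\psi_\lambda=0\}$ diffeomorphically onto the given germ.

The germ $\Phi_\lambda^{-1}W_\lambda$ is tangent to $Z$, so it is generated by a function of $q$ alone. If $\psi$ generates a germ, then its images under the two shears are generated by
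$$\psi(q,v)+\tfrac12Sq\cdot q\qquad\text{and}\qquad\psi(x,v)+y\cdot(q-x)-\tfrac12Sy\cdot y.$$
In the second function the auxiliary variables are $(x,y,v)$. Hence some family $\varphi_\lambda(q,v)$ generates $W_\lambda$. Its critical points in all variables correspond to $W_\lambda\cap Z$, and the kernel of its Hessian $B_\lambda$ corresponds to $E_\lambda\cap Z$.

It remains to compare indices. Use coordinates $(q,p,v,w)$, with $w$ dual to $v$. The projection of $\operatorname{graph}B_\lambda$ to the $w$-space is onto, and its kernel projects isomorphically to $E_\lambda$. So under the symplectic scaling $(v,w)\mapsto(sv,w/s)$, the graph converges as $s\to0$ to $E_\lambda\times\{v=0\}$, uniformly in $\lambda$.

The scaling preserves the zero section. The resulting homotopy therefore stays transverse to the zero section over $Y$, including at $s=0$. By (I1) and (I2), $\operatorname{ind}P=\pm\delta[\xi]$. ∎

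## 6. Proofs of Theorems A and B and the corollaries

**Lemma 5.** *Let $P$ be a problem without bifurcation over a finite complex $X$, nondegenerate on a subcomplex $Y$.*

1. *If its index is torsion in $KO^1(X)$, then it is torsion in $KO^1(X,Y)$.*
2. *Suppose $X$ is connected, $Y$ is a sphere, and $Y\to X$ is stably null-homotopic. If the index is zero in $KO^1(X)$, then it is zero in $KO^1(X,Y)$.*

*Proof.* For part 1, replace $P$ by a direct sum of $m\geq1$ copies whose absolute index is zero. Lemma 4 gives $m\operatorname{ind}P=\pm\delta[\xi]$. Proposition 2(1) gives $\operatorname{ph}(\delta[\xi])=\delta\operatorname{ph}(\xi)=0$, so this class is torsion.

For part 2, Lemma 4 gives $\operatorname{ind}P=\pm\delta[\xi]$. By Proposition 2, the rank of $\xi$ is constant, and its Pontryagin character and stable spherical fibration are pulled back from $X$. Since $Y\to X$ is stably null-homotopic, the positive-degree classes vanish and the fibration is stably trivial. By §2.2, $\xi$ is stably trivial, so $\delta[\xi]=0$. ∎

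By pulling back, the lemma also applies to pairs that are homotopy equivalent to finite CW pairs.

### Proof of Theorem A

Assume that $P$ has no bifurcation point, and let $\lambda_0$ be a nondegenerate parameter.

**(b)** Since $KO^1(D^d)=0$, Lemma 5(2) shows that the index is zero.

**(a)** We first show that the absolute index is torsion, by adding the cells of $\Lambda$ one at a time in order of dimension. On the $0$-skeleton, $KO^1$ vanishes.

Suppose the index is torsion on a subcomplex $X$, and let $X'=X\cup e^q$. Choose a concentric closed ball $D$ inside the new cell. Put
$$X''=X'\setminus\operatorname{int}D,\qquad Y=\partial D.$$
Then $X''$ deformation retracts onto $X$.

Since $\Lambda$ is connected, the inclusion $X'\to\Lambda$ is homotopic to a map $g$ with $g(D)=\{\lambda_0\}$. The problem $g^*P$ has no bifurcation and is nondegenerate on $D$. Its index in $KO^1(X'')$ is torsion by the induction hypothesis. By Lemma 5(1), its index is torsion in
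$$KO^1(X'',Y)\cong KO^1(X',D).$$
The image of this class in $KO^1(X')$ is the index of $P|_{X'}$, which is therefore torsion.

This completes the induction. Applying Lemma 5(1) to $(\Lambda,A)$ now shows that the relative index is torsion.

**(c)** A product of spheres splits stably as a wedge of spheres, one for each positive-dimensional cell of its product cell structure. Its attaching maps are stably null-homotopic. Run the same induction with "zero" in place of "torsion", using Lemma 5(2). ∎

### Proof of Theorem B

The character of $\operatorname{sf}_G(L)$ is a nonzero continuous function on $G$. Elements of finite order are dense in $G$, because they are dense in every closed abelian subgroup. So $\operatorname{sf}_C(L)\ne0$ for some finite cyclic subgroup $C$.

The path $L$ is equivariantly homotopic, through selfadjoint Fredholm paths, to the constant $\Theta=\operatorname{sign}L_0$. Apply the proof of Lemma 4 for (F) to this homotopy. All operators constructed there commute with $C$. The subspace $H_0$ can be chosen $C$-invariant, since $C$ and $\Theta$ generate a finite group.

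We obtain a finite-dimensional $C$-invariant problem with the same bifurcation points and with
$$[\xi_0]-[\xi_1]=\operatorname{sf}_C(L)\neq0.$$
By Proposition 2(3), it has a bifurcation point. ∎

### Proof of Corollary D

We use the duality argument of Fitzpatrick and Pejsachowicz, as in [PoW]. The bifurcation set $\mathcal B$ is a compact subset of the interior of $\Lambda$. With rational coefficients,
$$H_i(\Lambda,\Lambda\setminus\mathcal B)\cong\check H^{d-i}(\mathcal B).$$
If $\Lambda\setminus\mathcal B$ is disconnected, this group is nonzero for $i=1$, and $\dim\mathcal B\ge d-1$.

Otherwise, every class in $H_{4j+1}(\Lambda\setminus\mathcal B,A)$ is carried by a connected compact polyhedron in $\Lambda\setminus\mathcal B$ that contains $A$ and a nondegenerate parameter. By Theorem A(a), $\mu_j$ vanishes on every such class. Since $\mu_j\neq0$, the map
$$H_{4j+1}(\Lambda\setminus\mathcal B,A)\to H_{4j+1}(\Lambda,A)$$
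is not onto. The sequence of the triple gives $\check H^{d-4j-1}(\mathcal B)\ne0$, which implies the bound. ∎

### Proof of Corollary E

Suppose the conclusion fails. Pull the family back along the projection $S^d\to D^d$. Then $S^d\times\{0\}$ is an isolated invariant set of $\dot x=X_\lambda(x)$, $\dot\lambda=0$.

Near an isolated invariant set there is a smooth function $V$ whose derivative along the flow is negative off the set [WY]. Average $V$ over the group if there is one, and restrict it to a hemisphere, which we identify with $D^d$.

For hyperbolic $N_\lambda=DX_\lambda(0)$, split $x=x_s+x_u$ into stable and unstable parts and put
$$Q_\lambda(x)=\int_0^\infty|e^{tN_\lambda}x_s|^2dt-\int_{-\infty}^0|e^{tN_\lambda}x_u|^2dt.$$
Its derivative along the linear flow is $-|x_s|^2-|x_u|^2$. Its negative bundle is isomorphic to the unstable bundle.

Let $\theta:D^d\to[0,1]$ equal $1$ on $S^{d-1}$ and be supported in the set of hyperbolic parameters. Put $\varphi=(1-\theta)V+\theta Q$. Then $d\varphi_\lambda(X_\lambda)<0$ on a fixed punctured ball, so $\varphi_\lambda$ has no critical points there.

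The degree of $\nabla\varphi_\lambda$ on that ball is independent of $\lambda$ and equals $\pm1$. Hence $\nabla\varphi_\lambda(0)=0$ for all $\lambda$. So $\varphi$ is a problem of type (F) without bifurcation, contradicting Theorem A(b) or Theorem B. ∎

## 7. Proof of Theorem C

If the index is nonzero, apply Theorem A(b) on a small disc. The only possible bifurcation point is $0$.

Suppose the index is zero, and shrink the disc. Using the spectral projections for the small eigenvalues, conjugate $L_\lambda$ by a continuous orthogonal family to $B_\lambda\oplus D_\lambda$. Here $D_\lambda$ is invertible, and $B_\lambda$ is a symmetric $m\times m$ matrix with $B_0=0$. It suffices to realize $B$ by a family without bifurcation.

For $\lambda\neq0$, the involution $\operatorname{sign}B_\lambda$ defines a point of the Grassmannian $\operatorname{Gr}_k(\mathbb R^m)$, where $k$ is the Morse index of $B_\lambda$. Since $\min(k,m-k)\ge d$, we have $\pi_{d-1}\operatorname{Gr}_k(\mathbb R^m)\cong\pi_{d-1}BO$. So this map is null-homotopic by (I2). It therefore extends to a continuous family of symmetric involutions $\Sigma(\lambda,\rho)$ on $(D^d\times[0,1])\setminus\{(0,0)\}$, with $\Sigma(\lambda,0)=\operatorname{sign}B_\lambda$.

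Put
$$N(\lambda,\rho)=(|B_\lambda|+\rho)^{1/2}\,\Sigma(\lambda,\rho)\,(|B_\lambda|+\rho)^{1/2},\qquad N(0,0)=0.$$
This family is continuous, is invertible for $\rho>0$, and equals $B_\lambda$ at $\rho=0$.

By uniform continuity on compact subsets of $\{\rho>0\}$, we can choose $\rho_i\downarrow0$, $i\geq0$, such that $N_i=N(\cdot,\rho_i)$ satisfies
$$\|N_{i+1}-N_i\|\,\|N_i^{-1}\|\le\tfrac1{10}\qquad\text{at every }\lambda.$$
Let $\theta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, with $|\theta'|\le2$. For $s\in[i,i+1]$ set
$$Q(\lambda,s)=N_i+\theta(s-i)(N_{i+1}-N_i).$$
Define
$$\varphi_\lambda(x)=\tfrac12\big\langle Q(\lambda,-\log|x|)\,x,x\big\rangle\quad(0<|x|<1),\qquad\varphi_\lambda(0)=0.$$

As $s\to\infty$, the matrices $Q-B$, $\partial_sQ$ and $\partial_s^2Q$ tend to $0$ uniformly in $\lambda$. So $\varphi$ is a $C^2$ family with Hessians $B_\lambda$. For $-\log|x|\in[i,i+1]$,
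$$|\nabla\varphi_\lambda(x)|=\Big|Qx-\tfrac12\langle\partial_sQ\,x,x\rangle\frac x{|x|^2}\Big|\ge\Big(1-\frac1{10}-\frac1{10}\Big)\frac{|x|}{\|N_i^{-1}\|}>0.$$
Thus there is no bifurcation. ∎

The hypothesis on the eigenvalues cannot simply be dropped. For $\lambda,x\in\mathbb C$, the form $\operatorname{Re}(\lambda^2x^2)$ has trivial negative bundle and hence index zero. Yet for any higher-order terms and any fixed small $x\ne0$, the gradient has winding number $-2$ as $\lambda$ runs around a small circle. So it vanishes for some $\lambda$ inside the circle.

## 8. Two examples

**A Hamiltonian bifurcation invisible to the earlier invariants.** For $\lambda=(a,h)\in\mathbb R\times\mathbb H=\mathbb R^5$, consider the symmetric operator
$$(x,y)\mapsto(ax+hy,\ \bar hx-ay)$$
on $\mathbb H^2$. Its square is $|\lambda|^2$. Its negative bundle over $S^4$ is the quaternionic Hopf bundle, which generates $\widetilde{KO}(S^4)=\mathbb Z$.

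Let $\Gamma(\lambda)$ be the direct sum of 24 copies of this operator, and consider the Hamiltonian system
$$\dot q=-\tanh(t)\,q,\qquad\dot p=\tanh(t)\,p+\Gamma(\lambda)q.\tag{3}$$
Its solutions satisfy $q=\operatorname{sech}(t)\,q_0$ and $\frac d{dt}(\operatorname{sech}(t)\,p)=\operatorname{sech}^2(t)\,\Gamma q_0$. Hence $E^u=\operatorname{graph}\Gamma$ and $E^s=\operatorname{graph}(-\Gamma)$, and the index is $\pm24$.

By Theorem A, homoclinic orbits bifurcate at $\lambda=0$ for **every** Hamiltonian system of type (H) with linearization (3) along the zero solution. Yet all spectral flows between nondegenerate parameters vanish. The negative sphere bundle is also fibre homotopy trivial, since $J(S^4)=\mathbb Z_{24}$.

The Hamiltonian structure is essential here. Let $\mathsf I$ be right multiplication by $i$, and add the non-Hamiltonian term $|q|^2\mathsf Iq$ to the second equation of (3). A bounded solution must then satisfy
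$$2\Gamma(\lambda)q_0+\tfrac43|q_0|^2\,\mathsf Iq_0=0.$$
The two terms are orthogonal, because $\mathsf I$ is skew and commutes with $\Gamma$. So $q_0=0$, and then $p=0$. Thus no criterion that is valid for general vector fields can detect the Hamiltonian bifurcation.

**A group that is not nice.** Let a generator of $\mathbb Z_5$ act on $\mathbb C^2\times\mathbb C^2$ by $(z,w)\mapsto(\omega z,\omega^2w)$, where $\omega=e^{2\pi i/5}$. Consider any invariant $C^2$ family with quadratic part $\lambda(|z|^2-|w|^2)$.

Equivariant maps between the unit spheres of the two factors realize every degree congruent to $4$ modulo $5$, including $-1$. So these spheres are equivariantly homotopy equivalent, and the equivariant Conley indices for $\lambda<0$ and $\lambda>0$ agree. The two representations are not isomorphic, however, so Theorem B shows that $\lambda=0$ is always a bifurcation point.
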